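\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Bordered GUE Minor Process and the\\ Classification of Determinantal Minor Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Ferrari and Frings showed that the minor process of a GUE matrix with diagonal drift is determinantal. We find all nondegenerate Gaussian Hermitian matrices with this property and compute their correlation kernels. They have independent entries, a diagonal mean, and variances depending only on the larger of the two indices. For non-Gaussian independent entries with positive densities, the only new determinantal minor processes come from changing the law of the top left entry. For the GUE with an arbitrary Hermitian drift, we decide which sets of levels are determinantal. The proofs rest on a description of all determinantal measures with positive density on the Gelfand-Tsetlin cone. Finally, we realize the Gaussian measures by Warren's process with affine drifts.
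\end{abstract}

\section{Introduction}
This paper is about the determinantal point processes that live on the Gelfand-Tsetlin cone
\begin{equation*}
\GT_N=\{(x^1,\dots,x^N)\in\R^1\times\dots\times\R^N: x_k^{n+1}\le x_k^n\le x_{k+1}^{n+1}\},\qquad N\ge2 .
\end{equation*}
For an $N\times N$ Hermitian matrix $H$, let $H^n$ be its top left $n\times n$ corner and $\lambda^n$ the increasingly ordered spectrum of $H^n$. The \emph{pattern} $\lambda(H)=(\lambda^1,\dots,\lambda^N)$ belongs to $\GT_N$. If $H$ is random, the points $(\lambda^n_k,n)$ form its \emph{minor process}. A point process on $\R\times\{1,\dots,N\}$ is \emph{determinantal} if there is a complex Borel function $K$ such that, for all $r$, its $r$-point correlation function equals $\det[K(u_i,u_j)]_{1\le i,j\le r}$ Lebesgue almost everywhere. No symmetry, continuity or boundedness of $K$ is assumed.

The GUE minor process is determinantal~\cite{JN06,OR06}. Ferrari and Frings~\cite[Theorem~1]{FF14}, and independently Adler, van Moerbeke and Wang~\cite{AvMW13}, extended this to the GUE plus a diagonal matrix and computed the kernel. Later work on this perturbed process treats its dynamics~\cite{AOW19}, its symmetry in the parameters~\cite{PT19} and its general $\beta$ version~\cite{PX26}, always with a diagonal perturbation and a constant variance. Here we ask how far the theorem of Ferrari and Frings extends. We prove it for a larger class of matrices, and then show that this class cannot be enlarged.

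\subsubsection*{Bordered GUE matrices}
Let $g_1$ be any probability density on $\R$. For $2\le n\le N$, let $g_n$ be the Gaussian density with mean $a_n\in\R$ and variance $t_n>0$. We call $H$ a \emph{bordered GUE matrix} if its entries on and above the diagonal are independent, $H_{nn}$ has density $g_n$, and for $k<n$ the real and imaginary parts of $H_{kn}$ are independent centered Gaussians of variance $t_n/2$. If $g_1$ is Gaussian, its parameters are denoted by $a_1,t_1$. The model of~\cite{FF14} is the case $t_n=t$, $a_n=\mu_nt$ for all $n$.

For $n\ge2$ put
\begin{equation}\label{eq:phi}
D_n=x-a_n-t_n\frac{\dx}{\dx x},\qquad
\phi_n(y,x)=\frac{g_n(x)}{t_n\,g_n(y)}\Bigl(\one_{[x>y]}-\int_y^\infty g_n\Bigr).
\end{equation}
The symbol $*$ denotes integration over the common variable. We set $\phi^{(n,n')}=\phi_{n+1}*\dots*\phi_{n'}$ for $n<n'$, and $\phi^{(n,n')}=0$ otherwise.

\begin{thm}\label{thm:kernel}
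The minor process of a bordered GUE matrix is determinantal with kernel
\begin{equation*}
K((x,n),(x',n'))=-\phi^{(n,n')}(x,x')+\sum_{k=1}^{\min(n,n')}\Psi^n_k(x)\,\Phi^{n'}_k(x'),
\end{equation*}
where $\Psi^n_k=D_nD_{n-1}\cdots D_{k+1}1$ and $\Phi^n_k=g_k*\phi_{k+1}*\dots*\phi_n$. Whenever $g_k$ is Gaussian we have, with $s_{k-1}=0$ and $s_n=1$,
\begin{equation}\label{eq:Phi}
\Phi^n_k(x)=\int_{\I\R}\frac{\dx z}{2\pi\I}\,\e^{-xz}z^{n-k}\hspace{-1.5em}\int\limits_{0<s_k<\dots<s_{n-1}<1}\hspace{-1.5em}\dx s\,
\prod_{j=k}^n\e^{a_j(s_j-s_{j-1})z+t_j(s_j^2-s_{j-1}^2)z^2/2}.
\end{equation}
\end{thm}

The proof is in Section~\ref{sec:kernel}. The closest earlier work with unequal variances is by Bassler, Forrester and Frankel~\cite{BFF10}. They border a GUE matrix several times with one common mean and variance, write the joint density as a product of determinants, and compute the kernel of the top level for a single bordering. The product structure carries over to our setting. What is new in Theorem~\ref{thm:kernel} is the explicit kernel for all levels and parameters.

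\subsubsection*{Classification}
Our main result is the converse. We call a probability measure on $\GT_N$ \emph{regular} if it has an almost everywhere positive density. The law of $\lambda(H)$ is regular whenever $H$ has an almost everywhere positive density.

\begin{thm}\label{thm:class}
Let $H$ be a random $N\times N$ Hermitian matrix.
\begin{itemize}
\item[(a)] Suppose that $H$ is Gaussian, with arbitrary mean and arbitrary nondegenerate covariance of its $N^2$ real coordinates. Its minor process is determinantal if and only if $H$ is a bordered GUE matrix.
\item[(b)] Suppose that the law of $\lambda(H)$ is regular and that, for each $n\geq2$, $H_{nn}$ is independent of the remaining entries of $H^n$. The minor process is determinantal if and only if it has the law of the minor process of a bordered GUE matrix.
\end{itemize}
\end{thm}

Part (b) covers all matrices with independent entries having positive densities, without moment or smoothness conditions. Part (a) shows in particular that the drift in~\cite{FF14} has to be diagonal. On the other hand, a single level is determinantal for any Hermitian drift, by unitary invariance. The next theorem settles all intermediate cases.

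\begin{thm}\label{thm:levels}
Let $M$ be any Hermitian matrix, let $t>0$, and let $H$ have density proportional to $\exp(-\Tr(H-tM)^2/(2t))$. The restriction of the minor process to a set of levels $\cN\subseteq\{1,\dots,N\}$ is determinantal if and only if
\begin{equation*}
M_{ij}=0\quad\text{whenever } i\le m<j\le n\text{ for some }m,n\in\cN .
\end{equation*}
\end{thm}

Both theorems are proved in Section~\ref{sec:class}.

\begin{remark}
In Theorem~\ref{thm:class}(b) one cannot recover the law of $H$ itself: replacing $H_{12}$ by $|H_{12}|$ in a bordered GUE matrix does not change the law of the pattern. Also, regularity cannot simply be dropped. Suppose that $H$ takes finitely many values and that each eigenvalue of each $H^n$ is simple and determines $H^n$. This is the generic situation for independent entries with finitely many values. Listing the eigenvalues level by level then gives a loop-free Markov chain, which is determinantal with respect to counting measure~\cite{Bor08}. We do not classify non-regular laws or degenerate Gaussian ones.
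\end{remark}

\subsubsection*{Determinantal measures on the Gelfand-Tsetlin cone}
To prove that a process is not determinantal one has to exclude every possible kernel. We do so by showing that interlacing forces a product form (see Section~\ref{sec:GT}).

\begin{thm}\label{thm:GT}
A regular probability measure on $\GT_N$ is determinantal if and only if its density is almost everywhere equal to
\begin{equation}\label{eq:form}
\det[\psi_i(x^N_j)]_{1\le i,j\le N}\prod_{n=1}^{N-1}\prod_{k=1}^n w_n(x^n_k)
\end{equation}
for some measurable functions $\psi_i:\R\to\C$ and $w_n:\R\to(0,\infty)$.
\end{thm}

Up to a question of convergence, sufficiency is the Eynard--Mehta theorem in the version of~\cite[Lemma~3.4]{BFPS07}; see~\cite{Met13} for $w_n\equiv1$. The content of Theorem~\ref{thm:GT} is necessity.

\subsubsection*{Warren's process with affine drifts}
In Warren's process~\cite{War07}, Brownian particles $B^n_k$, $1\le k\le n\le N$, start at the origin, and $B^n_k$ is reflected off $B^{n-1}_{k-1}$ and $B^{n-1}_k$. Fix $t>0$, $\mu_n\in\R$ and $c_n>-1/t$. We give a particle of level $n$, at position $x$ and time $s\le t$, the drift $(\mu_n+c_nx)/(1+c_ns)$. The precise construction and the proof of the following result are in Section~\ref{sec:Warren}.

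\begin{thm}\label{thm:Warren}
The array $(B^n_k(t))$ has the law of the pattern of the Gaussian bordered GUE matrix with $a_n=\mu_nt$ and $t_n=t(1+c_nt)$.
\end{thm}

For $c_n\equiv0$ this is Theorem~2 of~\cite{FF14}. By Theorem~\ref{thm:class}(a), every determinantal minor process of a nondegenerate Gaussian matrix arises in this way.

\section{Bordered GUE minor process}\label{sec:kernel}

\subsection{Model and measure}
For $x=(x_1<\dots<x_n)$ write $\Delta(x)=\prod_{i<j}(x_j-x_i)$, $P_x(z)=\prod_i(z-x_i)$ and $\pi_j(x)=\sum_ix_i^j$. Strict interlacing $x_1<y_1<\dots<y_{n-1}<x_n$ is denoted by $y\prec x$.

We recall a standard change of variables, see~\cite[Section~2.1]{FF14}. Suppose that $H^{n-1}$ has simple spectrum $y$ and unit eigenvectors $e_i$, and write
\begin{equation*}
H^n=\begin{pmatrix}H^{n-1}&h\\h^*&s\end{pmatrix},\qquad h=\sum_{i=1}^{n-1}\sqrt{r_i}\,\e^{\I\theta_i}e_i .
\end{equation*}
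The spectrum $x$ of $H^n$ is determined by
\begin{equation}\label{eq:secular}
\frac{P_x(z)}{P_y(z)}=z-s-\sum_{i=1}^{n-1}\frac{r_i}{z-y_i}.
\end{equation}
For fixed $y$, the map $(r,s)\mapsto x$ is a diffeomorphism from $(0,\infty)^{n-1}\times\R$ onto $\{x:y\prec x\}$, and
\begin{equation}\label{eq:jac}
\dx r\,\dx s=\frac{\Delta(x)}{\Delta(y)}\dx x,\quad \pi_1(x)-\pi_1(y)=s,\quad \pi_2(x)-\pi_2(y)=s^2+2\sum_ir_i .
\end{equation}

\begin{lem}\label{lem:density}
(i) The levels of a bordered GUE matrix form a Markov chain with initial density $g_1$ and transition density
\begin{equation}\label{eq:trans}
t_n^{1-n}\,\frac{\Delta(x)}{\Delta(y)}\,\frac{\prod_{j}g_n(x_j)}{\prod_{i}g_n(y_i)}\,\one_{[y\prec x]}
\end{equation}
from $\lambda^{n-1}=y$ to $\lambda^n=x$.

(ii) If a Hermitian matrix has density $f$, its pattern has density $\const\cdot\Delta(\lambda^N)\bar f(\lambda)$. Here $\bar f(\lambda)$ is the average of $f$ under a probability measure on $\{H:\lambda(H)=\lambda\}$. Neither this measure nor the constant depends on $f$. If $f$ is continuous, so is $\bar f$ in the interior of $\GT_N$.
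\end{lem}

\begin{proof}
(i) Given $H^{n-1}$, the $r_i$ are independent exponential variables of mean $t_n$, and $s$ is independent of them with density $g_n$. Now use \eqref{eq:jac}, as in~\cite[Proposition~1]{BFF10}.

(ii) Apply the change of variables for $n=2,\dots,N$. The Jacobians telescope, and $\bar f$ is the average over independent uniform phases $\theta_i$ at each step. Continuity holds because eigenvectors of simple eigenvalues can locally be chosen continuously.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}
Since $g_nD_nf=-t_n(g_nf)'$, for $f$ and $f'$ of polynomial growth and $n\ge2$ we have
\begin{equation}\label{eq:stein}
\phi_n*D_nf=f,\qquad \phi_n*1=0,\qquad \int g_n\,D_nf=0 .
\end{equation}
Thus $\phi_n$ is the kernel solving Stein's equation for $g_n$~\cite{Ste72}.

For ordered $y$ and $x$ without common entries, the $n\times n$ determinant with rows $(\one_{[x_j>y_i]})_j$, $i<n$, and last row $(1,\dots,1)$ equals $(-1)^{n-1}\one_{[y\prec x]}$. Multiples of the last row may be added to the others. Hence, with the convention $\phi_n(x^{n-1}_n,\cdot)=g_n$, Lemma~\ref{lem:density}(i) shows that the density of the pattern is
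\begin{equation}\label{eq:EM}
\const\cdot\prod_{n=1}^N\det[\phi_n(x^{n-1}_i,x^n_j)]_{1\le i,j\le n}\;\det[\psi_l(x^N_j)]_{1\le l,j\le N}
\end{equation}
with $\psi_l=\Psi^N_l$. Here we used that $\Psi^N_l$ is a monic polynomial of degree $N-l$.

We apply Lemma~\ref{lem:EM}. Gaussian tail estimates give
\begin{equation*}
\int\dx x\,|\phi_n(y,x)|(1+|x|)^j\le\const\cdot(1+|y|)^{j-1},\qquad j\ge0 .
\end{equation*}
Therefore $|\phi_{k+1}|*\dots*|\phi_N|*|\psi_l|$ is $O((1+|y|)^{k-1})$, which is integrable against $g_k$, also for $k=1$. Together with the case $j=0$, this gives the required absolute convergence. By \eqref{eq:stein},
\begin{equation*}
\phi_{n+1}*\dots*\phi_N*\psi_l=\Psi^n_l\,\one_{[l\le n]},\qquad
\Gamma_{kl}=\one_{[l\le k]}\int g_k\Psi^k_l=\delta_{kl},
\end{equation*}
which gives the stated kernel.

To prove \eqref{eq:Phi}, write $\hat f(z)=\int\e^{zx}f(x)\,\dx x$ for $z\in\I\R$, so that $\hat g_n(z)=\e^{a_nz+t_nz^2/2}$. The function
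\begin{equation*}
F(y)=\hat g_n(z)\int_0^z\dx u\,\frac{\e^{uy}}{\hat g_n(u)}
\end{equation*}
satisfies $D_nF(y)=\e^{zy}-\hat g_n(z)$. By \eqref{eq:stein} we get $\phi_n*\e^{z\,\cdot}=F$, and so
\begin{equation*}
\hat\Phi^n_k(z)=\hat g_n(z)\int_0^z\dx u\,\frac{\hat\Phi^{n-1}_k(u)}{\hat g_n(u)} .
\end{equation*}
Iterate down to $\hat\Phi^k_k=\hat g_k$, write the integration variables as $s_jz$, and invert the Fourier transform. The inversion is justified because $\sum_jt_j(s_j^2-s_{j-1}^2)\ge\min_jt_j>0$. \qed

\section{Determinantal measures on the Gelfand-Tsetlin cone}\label{sec:GT}

\subsection{Reduction to linear algebra}
Fix a regular measure on $\GT_N$ whose restriction to a set of levels $\cN$ is determinantal with kernel $K$. For finite $S\subset\R\times\cN$ let $K_S=[K(u,v)]_{u,v\in S}$. Call $S$ \emph{admissible} if it is contained in a pattern from the interior of $\GT_N$. By regularity and Fubini's theorem, for almost every $S$ we have $\det K_S\ne0$ exactly when $S$ is admissible.

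On each level $n\in\cN$ choose an infinite sequence $X_n$ of independent standard Gaussian points. Almost surely $X=\bigcup_nX_n$ has the following property.
\begin{itemize}
\item[(G)] All positions are distinct, each $X_n$ is dense in $\R$, and a finite $S\subset X$ is admissible if and only if $\det K_S\neq0$.
\end{itemize}
The next four lemmas hold for every $X$ satisfying (G), and all points in them belong to $X$. Inequalities between points refer to their positions. A \emph{full set} of level $n$ is a subset $\bx=\{x_1<\dots<x_n\}$ of $X_n$. It is always admissible. If $\by$ is a full set of level $m<n$, then $\by\cup\bx$ is admissible exactly when
\begin{equation}\label{eq:interlace}
x_i<y_i<x_{i+n-m},\qquad 1\le i\le m .
\end{equation}
For admissible $S$ we use the Schur complement
\begin{equation*}
K^S(u,v)=K(u,v)-K(u,S)K_S^{-1}K(S,v).
\end{equation*}
It vanishes if $u$ or $v$ is in $S$. For $T$ disjoint from $S$ we have $\det K_{S\cup T}=\det K_S\det K^S_T$, and $(K^S)^T=K^{S\cup T}$ if $S\cup T$ is admissible.

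The first lemma compares cycles of length two and three, a device familiar from the recovery of a matrix from its principal minors~\cite{Loe86}.

\begin{lem}\label{lem:rank}
There are row vectors $R_n(x)$ and column vectors $C_n(x)$ in $\C^n$ such that $K(x,x')=R_n(x)C_n(x')$ for $x,x'\in X_n$. Any $n$ of the $R_n(x)$ are linearly independent, and so are any $n$ of the $C_n(x)$. If $\bx$ is a full set of level $n$, $x\in X_n\setminus\bx$, and $u\neq v$ are not on level $n$, then
\begin{align}
K^{\bx}(u,x)K^{\bx}(x,u)&=0,\label{eq:C2}\\
K^{\bx}(u,x)K^{\bx}(x,v)K^{\bx}(v,u)&=0.\label{eq:C3}
\end{align}
\end{lem}

\begin{proof}
Let $S\subset X_n$ have $n-1$ points, put $L=K^S$, and take distinct $a,b,c\in X_n\setminus S$. The diagonal entries of $L$ at these points are nonzero, and its principal minors of sizes two and three vanish. Thus $L_{ab}L_{ba}=L_{aa}L_{bb}$, and similarly for the other pairs. With $q=L_{aa}L_{bb}L_{cc}$, it follows that $L_{ab}L_{bc}L_{ca}$ and $L_{ac}L_{cb}L_{ba}$ have sum $2q$ and product $q^2$. So both equal $q$, whence $L_{bc}=L_{ba}L_{ac}/L_{aa}$. This identity also holds for $b=c$. For $\bx^0=S\cup\{a\}$ it says that $K^{\bx^0}=0$ on $X_n\times X_n$, so we can take
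\begin{equation}\label{eq:RC}
R_n(x)=K(x,\bx^0),\qquad C_n(x)=K_{\bx^0}^{-1}K(\bx^0,x).
\end{equation}
Independence follows from $\det R_n(\bx)\det C_n(\bx)=\det K_{\bx}\ne0$.

All principal minors of $K^{\bx}$ that involve $x$ vanish. Sizes one and two give \eqref{eq:C2}. The minor on $\{x,u,v\}$ then reduces to the sum of its two cycles of length three. Their product is zero by \eqref{eq:C2}, so both are zero.
\end{proof}

We will often use the consequence that a nonzero function on $X_n$ of the form $R_n(x)b$ or $\ell\,C_n(x)$ has at most $n-1$ zeros.

\subsection{Structure of the kernel}
A point $u$ below level $n$ is of the \emph{first kind} relative to $n$ if $K(x,u)=R_n(x)b_u$ for all $x\in X_n$, with some column vector $b_u$. It is of the \emph{second kind} if $K(u,x)=r_uC_n(x)$ for all $x\in X_n$, with some row vector $r_u$. Transposing $K$ preserves all principal minors and exchanges the two kinds.

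\begin{lem}\label{lem:kind}
Either all points below level $n$ are of the first kind relative to $n$, or all are of the second kind. If $u$ is of the first kind, there are row vectors $\ell_u^+\ne\ell_u^-$ such that, for $x\in X_n$,
\begin{equation}\label{eq:jump}
K(u,x)=\begin{cases}\ell_u^+C_n(x),&x>u,\\ \ell_u^-C_n(x),&x<u.\end{cases}
\end{equation}
In particular, no point is of both kinds.
\end{lem}

\begin{proof}
\emph{Every point is of some kind.} For a full set $\bx$, the function $K^{\bx}(\cdot,u)$ on $X_n$ is the unique function of the form $K(\cdot,u)-R_n(\cdot)b$ that vanishes on $\bx$. The transposed statement holds for $K^{\bx}(u,\cdot)$. If $u$ is of neither kind, there are $x',x''\in X_n\setminus\bx$ with $K^{\bx}(x',u)\ne0$ and $K^{\bx}(u,x'')\neq0$. By \eqref{eq:C2}, $K^{\bx}(u,x')=K^{\bx}(x'',u)=0$. Let $\tilde\bx=\{x_2,\dots,x_n,x''\}$. Uniqueness gives $K^{\tilde\bx}(\cdot,u)=K^{\bx}(\cdot,u)$, so \eqref{eq:C2} gives $K^{\tilde\bx}(u,x')=0$. Now $K^{\tilde\bx}(u,\cdot)$ and $K^{\bx}(u,\cdot)$ both vanish on $\{x_2,\dots,x_n,x'\}$, hence they coincide. But only the first vanishes at $x''$, a contradiction.

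\emph{Proof of \eqref{eq:jump}.} If $u$ is of the first kind, then $K^{\{u\}}(x,x')=R_n(x)\tilde C(x')$ on $X_n$, where
\begin{equation*}
\tilde C(x)=C_n(x)-b_uK(u,x)/K(u,u).
\end{equation*}
If $\bx$ lies to the right of $u$, then $\bx\cup\{u\}$ is not admissible. So the vectors $\tilde C(x)$, $x>u$, do not span $\C^n$, and some row vector $\ell^+_u\neq0$ annihilates them. As $\ell^+_uC_n$ has finitely many zeros, $\ell_u^+b_u\ne0$. Normalizing $\ell_u^+b_u=K(u,u)$ gives the first line of \eqref{eq:jump}. The second line is obtained in the same way. If $\ell_u^+=\ell_u^-$, this vector would annihilate all $\tilde C(x)$, and no $\bx\cup\{u\}$ would be admissible, which is false.

\emph{All points are of the same kind.} Let $u$ be of the first kind and $v$ of the second. Then $K^{\bx}(v,u)=K(v,u)-r_vb_u$ does not depend on the full set $\bx$. Take $\bx$ to the left of $u$ and $v$, and $x$ to the right of both. Then $K^{\bx}(u,x)=(\ell_u^+-\ell_u^-)C_n(x)$ is nonzero for all but finitely many such $x$. By transposition, so is $K^{\bx}(x,v)$. Thus \eqref{eq:C3} gives $K^{\bx}(v,u)=0$, for this $\bx$ and hence for all $\bx$.

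Now choose $\bx$ with $u,v\in(x_1,x_2)$. Both $\bx\cup\{u\}$ and $\bx\cup\{v\}$ are admissible, so $\det K^{\bx}_{\{u,v\}}=K^{\bx}(u,u)K^{\bx}(v,v)\ne0$. Hence $\bx\cup\{u,v\}$ is admissible. In an interior pattern, the points below level $n$ that lie in $(x^n_1,x^n_2)$ are among $x_1^{n-1}<\dots<x_1^1$. Therefore two points of different kinds lie on different levels, and the one on the higher level is to the left of the other. So the kind is constant on each level, and by density it is the same on all levels.
\end{proof}

\begin{lem}\label{lem:two}
Let $m<n$ be in $\cN$, let $d=n-m$, and suppose that the points below level $n$ are of the first kind relative to $n$. Let $\by,\bx$ denote full sets of levels $m,n$.
\begin{itemize}
\item[(i)] If $y\in X_m\setminus\by$, then $K^{\by}(y,x)\ne0$ for infinitely many $x\in X_n$.
\item[(ii)] $K(x,y)=R_n(x)\,J\,C_m(y)$ on $X_n\times X_m$, with an $n\times m$ matrix $J$ of rank $m$.
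\item[(iii)] There are row vectors $\alpha(y)$ and column vectors $\beta(x)$ in $\C^d$ such that
\begin{equation}\label{eq:two}
\det K_{\by\cup\bx}=\const\cdot\det C_m(\by)\det R_n(\bx)
\det\begin{pmatrix}[\alpha(y_i)\beta(x_j)\one_{[x_j>y_i]}]_{i\le m,\,j\le n}\\[2pt] \beta(x_1)\ \cdots\ \beta(x_n)\end{pmatrix}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:jump}, on each interval cut out by $\by\cup\{y\}$ the function $K^{\by}(y,\cdot)$ has the form $\ell\,C_n(\cdot)$. The vector $\ell$ jumps by $\ell_y^+-\ell_y^-\ne0$ at $y$, so it is nonzero on one of the two adjacent intervals. This proves (i).

By (i) and \eqref{eq:C2}, the function
\begin{equation*}
K^{\by}(x,y)=R_n(x)\bigl(b_y-[b_{y_1}\cdots b_{y_m}]\,C_m(\by)^{-1}C_m(y)\bigr)
\end{equation*}
has infinitely many zeros $x$. The vector in brackets is therefore zero. Fixing one $\by$, we get $b_y=JC_m(y)$ for all $y\in X_m$ and some $J$.

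For any $\by$ and $x,x'\in X_n$ we now have
\begin{equation*}
K^{\by}(x',x)=R_n(x')\,T(x)C_n(x),\qquad T(x)=I_n-JR_m(\by)^{-1}L(x).
\end{equation*}
Here the $i$th row of $L(x)$ is $\ell^\pm_{y_i}$, with the sign of $x-y_i$. So $T$ is constant on each interval cut out by $\by$. The vectors $T(x)C_n(x)$, $x\in\bx$, form a basis exactly when $\by\cup\bx$ is admissible. In particular the whole family $(T(x)C_n(x))_{x\in X_n}$ spans $\C^n$, and each independent subfamily extends to such a basis. By \eqref{eq:interlace}, an admissible $\bx$ has at most $d$ points in each interval. The $C_n(x)$ from any interval span $\C^n$, so $T$ has rank at most $d$ everywhere. On the other hand, $\ker T$ is contained in the range of $J$, which has dimension at most $m$. Hence $J$ has rank $m$, which proves (ii), and $TJ=0$. The last identity gives $\ell_y^\pm J=R_m(y)$ for all $y\in X_m$.

Change the basis of $\C^n$ so that $J=\binom{I_m}{0}$. This multiplies $\det R_n(\bx)$ by a constant. Write $\ell_y^\pm=(R_m(y),\alpha^\pm(y))$, and let $\beta(x)$ consist of the last $d$ entries of $C_n(x)$. Then
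\begin{equation*}
T(x)C_n(x)=\begin{pmatrix}-R_m(\by)^{-1}[\alpha^\pm(y_i)\beta(x)]_{i\le m}\\ \beta(x)\end{pmatrix}.
\end{equation*}
Insert this into $\det K_{\by\cup\bx}=\det R_m(\by)\det C_m(\by)\det K^{\by}_{\bx}$ and cancel $\det R_m(\by)$. Subtracting $\alpha^-(y_i)$ times the last $d$ rows from the $i$th row gives (iii) with $\alpha=\alpha^+-\alpha^-$.
\end{proof}

\begin{lem}\label{lem:three}
In the setting of Lemma~\ref{lem:two}, every point $z$ below level $m$ is of the first kind relative to $m$. Moreover, $K^{\by}(x,z)=0$ for all full sets $\by$ of level $m$ and all $x\in X_n$.
\end{lem}

\begin{proof}
Let $z$ be on level $k<m$, and let $\bz$ be a full set of level $k$ not containing $z$. Suppose that the points below $m$ are of the second kind relative to $m$. Apply Lemma~\ref{lem:two}(i) to $K$ on levels $k,n$, and to its transpose on levels $k,m$. We find infinitely many $x\in X_n$ with $K^{\bz}(z,x)\ne0$, and infinitely many $y\in X_m$ with $K^{\bz}(y,z)\ne0$. For these $x$ and $y$, \eqref{eq:C3} gives $K^{\bz}(x,y)=0$. So the corresponding matrix $[K(x,y)]$ has rank at most $k$. By Lemma~\ref{lem:two}(ii) it has rank $m$, a contradiction.

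Since $z$ is not of the second kind relative to $m$, there is $y\in X_m\setminus\by$ with $K^{\by}(z,y)\ne0$. By Lemma~\ref{lem:two}(i) and \eqref{eq:C3}, $K^{\by}(x,z)=0$ for infinitely many $x\in X_n$. This function of $x$ has the form $R_n(x)b$, so it vanishes identically.
\end{proof}

We now return to Lebesgue measure. After transposing $K$ if necessary, Lemmas~\ref{lem:kind} and~\ref{lem:three} show that every point is of the first kind relative to every higher level.

\begin{prop}\label{prop:ae}
For $m<n$ in $\cN$, the joint density of levels $m$ and $n$ is given almost everywhere by the right-hand side of \eqref{eq:two}, with measurable functions $C_m,R_n,\alpha,\beta$ on $\R$. The factorization in Lemma~\ref{lem:rank} and the identity in Lemma~\ref{lem:three} also hold almost everywhere.
\end{prop}

\begin{proof}
By Fubini's theorem we can fix $X$ such that (G) holds for $X$ and for $X\cup S$, for almost every finite $S$. Define $R_n,C_n$ on $\R$ by \eqref{eq:RC} with $\bx^0\subset X_n$. Define $\ell_y^\pm=K(y,\bx)C_n(\bx)^{-1}$, where $\bx$ consists of the first $n$ points of the sequence $X_n$ on the corresponding side of $y$. These functions are measurable. The kinds, the matrices $J$ and the constants are the same for $X\cup S$ as for $X$. So $\alpha$ and $\beta$ are measurable and independent of $S$, and it remains to apply the lemmas to $X\cup S$.
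\end{proof}

\subsection{Proof of Theorem~\ref{thm:GT}}
\emph{Necessity.} Take $\cN=\{1,\dots,N\}$, and let $\bx^1,\dots,\bx^N$ be the levels of a pattern outside the exceptional null set. By Lemma~\ref{lem:three}, $K^{\bx^{n-1}}$ is block triangular with respect to $\bx^1\cup\dots\cup\bx^{n-2}$ and $\bx^n$. Together with \eqref{eq:two} for $d=1$, this gives
\begin{align*}
\frac{\det K_{\bx^1\cup\dots\cup\bx^n}}{\det K_{\bx^1\cup\dots\cup\bx^{n-1}}}
&=\frac{\det K_{\bx^{n-1}\cup\bx^n}}{\det K_{\bx^{n-1}}}\\
&=\const\cdot\frac{\det R_n(\bx^n)}{\det R_{n-1}(\bx^{n-1})}\prod_i\alpha_n(x_i^{n-1})\prod_j\beta_n(x^n_j)
\end{align*}
with scalar functions $\alpha_n,\beta_n$. The product over $n$ telescopes and yields \eqref{eq:form} with complex $w_n$. Comparing patterns that differ only in $x^n_1$ shows that $w_n(s)/w_n(s')>0$ for almost all $s,s'$. So $w_n$ has a constant phase, which we move into $\psi_1$.

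\emph{Sufficiency.} The density \eqref{eq:form} has the form \eqref{eq:EM} with $g_n=1$ and $\phi_n(y,x)=w_{n-1}(y)(\one_{[x>y]}-\one_{[0>y]})$. Note that $|\phi_n(y,x)|$ equals $w_{n-1}(y)$ for $y$ between $0$ and $x$, and zero otherwise. We claim that, for all $k$ and $l$,
\begin{equation}\label{eq:conv}
\int_{0<s_k<\dots<s_N}\dx s\;w_k(s_k)\cdots w_{N-1}(s_{N-1})\,|\psi_l(s_N)|<\infty .
\end{equation}
Indeed, \eqref{eq:form} is integrable in $(x^k_k,\dots,x^N_N)$ for almost all values of the other coordinates. If these are taken from a pattern with negative entries, then all values $0<x^k_k<\dots<x^N_N$ are allowed. Choose generic $\xi_1<\dots<\xi_N<0$, and let $(x^N_1,\dots,x^N_{N-1})$ run over the $N$ ways of omitting one $\xi_j$. We obtain \eqref{eq:conv} for $N$ linear combinations of the $\psi_l$, whose coefficients are the cofactors of the invertible matrix $[\psi_i(\xi_j)]$. This proves the claim.

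The same holds on the negative half-line. In \eqref{eq:conv} with $k<N$, summed over $l$, the integral over $s_{k+1},\dots,s_N$ is a positive nonincreasing function of $s_k$. So the $w_k$ are locally integrable. Thus all convolutions in Lemma~\ref{lem:EM} converge absolutely, and the measure is determinantal. \qed

\section{Matrices with a determinantal minor process}\label{sec:class}

\subsection{Proof of Theorem~\ref{thm:class}}
Sufficiency is Theorem~\ref{thm:kernel}. For necessity, Theorem~\ref{thm:GT} allows us to assume that the pattern has density \eqref{eq:form}.

\begin{proof}[Proof of (a)]
Let $f$ be the density of $H$. By Lemma~\ref{lem:density}(ii), almost everywhere
\begin{equation}\label{eq:fbar}
\bar f(\lambda)=Q(\lambda^N)\prod_{n<N}\prod_{k\le n}w_n(\lambda^n_k),\qquad Q(x)=\const\cdot\frac{\det[\psi_i(x_j)]}{\Delta(x)} .
\end{equation}
The left-hand side is continuous and positive in the interior of the cone. Freezing the other coordinates at generic values, we see that $w_n$ has a continuous positive version on $\R$, and $Q$ has one on $\{x_1<\dots<x_N\}$. For these versions \eqref{eq:fbar} holds in the whole interior. We extend $Q$ symmetrically.

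Let $D=\diag(d_1,\dots,d_N)$ have distinct entries. A pattern determines the diagonal of the matrix and $\Tr H^2$, so $D$ is the only matrix with pattern $\lambda(D)$. By compactness, $\bar f(\lambda)\to f(D)$ as $\lambda\to\lambda(D)$. Hence
\begin{equation*}
f(D)=Q(d_1,\dots,d_N)\prod_{n<N}\prod_{k\le n}w_n(d_k).
\end{equation*}
Exchanging $d_n$ and $d_{n+1}$ multiplies the right-hand side by $w_n(d_{n+1})/w_n(d_n)$. Since $\log f$ is quadratic, each $\log w_n$ is a polynomial of degree at most two. So is $\log Q$, and by symmetry $\log Q=\gamma_0+\gamma_1\pi_1+\gamma_2\pi_2+\gamma_3\pi_1^2$.

Next we use that $\Delta\,Q$ is a determinant. Freezing generic $x_3,\dots,x_N$, we find that $(x_2-x_1)\e^{2\gamma_3x_1x_2}$ is, almost everywhere on a rectangle, a finite sum of products of a function of $x_1$ and a function of $x_2$. If $\gamma_3\neq0$, different values of $x_2$ give linearly independent functions of $x_1$. So $\gamma_3=0$.

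It follows that $f_0(H):=\bar f(\lambda(H))$ is the exponential of an affine combination of the $\Tr H^n$ and $\Tr (H^n)^2$. That is,
\begin{equation*}
f_0(H)=\const\cdot\exp\sum_{n=1}^N\Bigl(b_nH_{nn}-q_n\Bigl(H_{nn}^2+2\sum_{k<n}|H_{kn}|^2\Bigr)\Bigr)
\end{equation*}
with real $b_n,q_n$. Since $\bar f_0=\bar f$, the function $f_0$ is a probability density with the same pattern law as $f$. In particular all $q_n$ are positive, and $f_0$ is the density of a bordered GUE matrix.

It remains to show that $f=f_0$. Let $Z\in\R^{N^2}$ be affine coordinates in which $f_0$ is standard Gaussian. Then $|Z|^2=\const-2\log f_0$ is a function of the pattern, so it is $\chi^2_{N^2}$-distributed under $f$ as well. After a rotation, the $Z_i$ are independent under $f$, with means $m_i$ and variances $\kappa_i>0$. The logarithmic derivative of $\mathbb E\,\e^{-\theta|Z|^2/2}$ gives
\begin{equation*}
\sum_i\Bigl(\frac{\kappa_i}{1+\theta\kappa_i}+\frac{m_i^2}{(1+\theta\kappa_i)^2}\Bigr)=\frac{N^2}{1+\theta},\qquad\theta>0 .
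\end{equation*}
Comparing the poles of these rational functions, we get $m_i=0$ and $\kappa_i=1$ for all $i$.
\end{proof}

\begin{proof}[Proof of (b)]
By \eqref{eq:form} the levels form a Markov chain, and for fixed $n\ge2$ the pair $(\lambda^{n-1},\lambda^n)$ has a density $F(y)G(x)\one_{[y\prec x]}$ with $F,G>0$. We have to show that the transition density is of the form \eqref{eq:trans}.

Put $L=\log(G/\Delta)$. By \eqref{eq:jac}, the density of $(y,r,s)$ is $F(y)\Delta(y)\e^{L(x)}$. By assumption $s=H_{nn}$ is independent of $(y,r)$. Let $\e^{\kappa}$ be its density. Then, for almost all $(y,r,s,s')$,
\begin{equation}\label{eq:FE}
L(x')-L(x)=\kappa(s')-\kappa(s),
\end{equation}
where $x$ and $x'$ correspond to $(y,r,s)$ and $(y,r,s')$.

Every pair with $x_1<x_1'<x_2<\dots<x_n<x_n'$ arises in this way. Indeed, $P_x-P_{x'}$ changes sign on each interval $(x_i',x_{i+1})$. So its roots $y$ interlace with both $x$ and $x'$, and the residues in \eqref{eq:secular} are the same for $x$ and $x'$. The map $(y,r,s,s')\mapsto(x,x')$ is smooth between spaces of dimension $2n$, so it sends null sets to null sets. Hence \eqref{eq:FE} holds for almost every such pair.

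Use $\xi=(\pi_1(x),\dots,\pi_n(x))$ as coordinates on $\{x_1<\dots<x_n\}$. By \eqref{eq:jac}, $\xi_1'-\xi_1=s'-s>0$ and $\xi_2'-\xi_2=s'^2-s^2$. These two differences determine $s$ and $s'$. So around any given point there is a ball $U'$, together with another ball $U$, such that
\begin{equation*}
L(\xi')-L(\xi)=\Lambda(\xi_1'-\xi_1,\xi_2'-\xi_2)\quad\text{for almost all }(\xi,\xi')\in U\times U',
\end{equation*}
with a measurable function $\Lambda$.

Shift both $\xi$ and $\xi'$ by a small vector $\eta$. We find that, on a smaller ball, $L(\xi'+\eta)-L(\xi')$ is almost everywhere equal to a constant $c(\eta)$. The function $c$ is measurable and additive near $0$, hence linear. Shifting only $\xi'$ shows that $c(\eta)=0$ if $\eta_1=\eta_2=0$. Thus $L=\gamma_0+\gamma_1\pi_1+\gamma_2\pi_2$ almost everywhere, first locally and then globally by connectedness.

Finally, $G$ is integrable in $x_n$ at $+\infty$ and in $x_1$ at $-\infty$, which forces $\gamma_2<0$. So $G(x)=\const\cdot\Delta(x)\prod_jg_n(x_j)$ for a Gaussian density $g_n$. Normalizing over $\{x:y\prec x\}$ gives \eqref{eq:trans}.
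\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}
If the condition on $M$ holds, the corner of $M$ of size $\max\cN$ is block diagonal, with blocks ending at the elements of $\cN$. Conjugation by a block diagonal unitary matrix makes it diagonal without changing the spectra at these levels. So Theorem~\ref{thm:kernel} applies.

Conversely, suppose that the levels $m<n$ form a determinantal process. We may assume that $n=N$. Let $d=n-m$, and let $W$ and $M'$ be the top right $m\times d$ blocks of $H$ and $M$. We must show that $M'=0$. Let $p_M(y,x)$ be the density of $(\lambda^m,\lambda^n)$, and let $M_0$ be obtained from $M$ by replacing both off-diagonal blocks by zero.

\emph{Step 1: a four-term identity.} Let $\Omega$ be the set of $(y,\tilde y,x,\tilde x)$ such that
\begin{equation*}
\tilde y_i=y_i\ \ (i<m),\qquad \tilde x_n=x_n,\qquad \min(y_m,\tilde y_m)>\max(x_{n-1},\tilde x_{n-1}),
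\end{equation*}
all four vectors are strictly ordered, and each of $y,\tilde y$ satisfies \eqref{eq:interlace} with each of $x,\tilde x$. In its free coordinates, $\Omega$ is a nonempty open convex cone. Put
\begin{equation*}
\square F=F(y,x)-F(\tilde y,x)-F(y,\tilde x)+F(\tilde y,\tilde x).
\end{equation*}
If $y_m>x_{n-1}$, the $m$th row of the last matrix in \eqref{eq:two} is $(0,\dots,0,\alpha(y_m)\beta(x_n))$. So by Proposition~\ref{prop:ae}, $p_M$ is there a product of a factor not involving $x_1,\dots,x_{n-1}$ and a factor not involving $y_m$. The same holds for $p_{M_0}$, which is determinantal by the first paragraph. Hence
\begin{equation}\label{eq:box}
\square\log(p_M/p_{M_0})=0\quad\text{almost everywhere on }\Omega .
\end{equation}

\emph{Step 2: expansion at the origin.} Let $\nu_{y,x}$ be the conditional law of $H$ given $(\lambda^m,\lambda^n)=(y,x)$ in the case $M=0$. By Lemma~\ref{lem:density}, it is obtained by choosing the other levels and all phases uniformly. It has compact support, and $\nu_{sy,sx}$ is its image under $H\mapsto sH$ for $s>0$. Therefore
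\begin{equation*}
\frac{p_M}{p_{M_0}}(sy,sx)=\const\cdot\frac{\int\e^{s\Tr HM}\,\nu_{y,x}(\dx H)}{\int\e^{s\Tr HM_0}\,\nu_{y,x}(\dx H)} .
\end{equation*}
The right-hand side is analytic in $s\in\R$. So \eqref{eq:box} holds along the whole of almost every ray in $\Omega$. Taking the coefficient of $s^2$ gives $\square(V_M-V_{M_0})=0$ almost everywhere, where $V_M(y,x)$ is the variance of $\Tr HM$ under $\nu_{y,x}$.

For almost all $(y,x)$, the measure $\nu_{y,x}$ is invariant under conjugation by $\mathcal U_m\times\mathcal U_d$. We have $\Tr HM=\Tr HM_0+2\operatorname{Re}\Tr(WM'^*)$, and conjugation by $\diag(I_m,-I_d)$ shows that the two terms are uncorrelated. By invariance, the real and imaginary parts of the entries of $W$ are centered and uncorrelated, with a common variance. With Hilbert--Schmidt norms we obtain
\begin{equation*}
V_M-V_{M_0}=\frac{2\|M'\|^2}{md}\,E,\qquad E(y,x)=\int\|W\|^2\,\dx\nu_{y,x}.
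\end{equation*}
It is thus enough to show that $\square E$ does not vanish almost everywhere on $\Omega$.

\emph{Step 3: a boundary point of $\Omega$.} For $\eta\in\{1,2\}$ and $v\in\{0,1\}$ let
\begin{equation*}
y^{\eta}=(0,\dots,0,\eta),\qquad x^{v}=(\underbrace{-v,\dots,-v}_{d},\underbrace{0,\dots,0}_{m-1},3).
\end{equation*}
We claim that every $H$ with $(\lambda^m,\lambda^n)=(y^\eta,x^v)$ satisfies
\begin{equation}\label{eq:W}
\|W\|^2=(3-\eta)(\eta+v).
\end{equation}
Let $e\in\C^m\subset\C^n$ be a unit eigenvector of $H^m$ with eigenvalue $\eta$. Since $H$ has only one positive eigenvalue, its quadratic form is nonpositive on the hyperplane $(He)^\perp$, which does not contain $e$. A vector $\zeta\in\ker H^m$ lies in this hyperplane and satisfies $\langle\zeta,H\zeta\rangle=0$. By the Cauchy--Schwarz inequality, $H\zeta$ is orthogonal to the hyperplane. It is also orthogonal to $e$, so $H\zeta=0$.

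On the orthogonal complement of $\ker H^m$, which contains $e$, the matrix $H$ therefore has only the eigenvalues $-v$ and $3$. Hence $(H-3)(H+v)e=0$, and
\begin{equation*}
\|W\|^2=\|He\|^2-\eta^2=(3-v)\eta+3v-\eta^2 .
\end{equation*}
This is \eqref{eq:W}.

The point $(y^1,y^2,x^0,x^1)$ satisfies the weak forms of the inequalities defining $\Omega$, so it lies in the closure of $\Omega$. By \eqref{eq:W} and compactness, $\square E$ tends to $2-2-4+3=-1$ as we approach this point from $\Omega$. Hence $M'=0$. \qed

\section{Warren's process with affine drifts}\label{sec:Warren}
Let $\tau_n=t/(1+c_nt)$. We use the classical projective transformation
\begin{equation*}
(\mathcal T_nf)(s)=\mu_ns+(1+c_ns)\,f\Bigl(\frac{s}{1+c_ns}\Bigr),\qquad 0\le s\le t .
\end{equation*}
It is an order preserving bijection from continuous paths on $[0,\tau_n]$ to continuous paths on $[0,t]$. By It\^o's formula, it maps standard Brownian motion to a diffusion with unit diffusion coefficient and drift $(\mu_n+c_nx)/(1+c_ns)$.

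Accordingly, we define $B^n=\mathcal T_n\tilde B^n$ recursively. Here $\tilde B^n$ consists of $n$ new independent standard Brownian motions started at $0$ and reflected off $\mathcal T_n^{-1}B^{n-1}$. As in~\cite{FF14}, reflection is defined by the extended Skorokhod map of~\cite{BKR09}.

We need the following results of Warren~\cite[Section~3]{War07}. Let $Y$ be Dyson's Brownian motion with $n-1$ particles started at $0$, and let $X$ consist of $n$ Brownian motions started at $0$ and reflected off $Y$. Then, for every $\tau>0$:
\begin{itemize}
\item[(W1)] $X$ is Dyson's Brownian motion with $n$ particles. Given $X(\tau)$, the path $X|_{[0,\tau]}$ is independent of $Y(\tau)$.
\item[(W2)] $(Y(\tau),X(\tau))$ has density $\const\cdot\Delta(y)\Delta(x)\e^{-\pi_2(x)/(2\tau)}\one_{[y\prec x]}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Warren}]
A \emph{Dyson bridge} to $x$ is the eigenvalue process of a Hermitian Brownian bridge from $0$ to $\diag(x)$. By unitary invariance, it is Dyson's Brownian motion conditioned on its endpoint. The map $\mathcal T_n$ acts on matrix paths, with $\mu_ns$ read as a scalar matrix, and commutes with taking eigenvalues. It sends linear functions to linear functions. It also transforms the covariance $s(1-s'/\tau_n)$, $s\le s'$, into $s(1-s'/t)$. So $\mathcal T_n$ and its inverse map Dyson bridges to Dyson bridges.

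We show by induction that $(B^1(t),\dots,B^n(t))$ has the stated law and that, given this array, $B^n$ is a Dyson bridge to $B^n(t)$. This is clear for $n=1$. Assume it for $n-1$ and condition on $B^1(t),\dots,B^{n-1}(t)$. Then $(\mathcal T_n^{-1}B^{n-1},\tilde B^n)$ is distributed as $(Y,X)$ on $[0,\tau_n]$, conditioned on $Y(\tau_n)$. Null sets of endpoints do not matter, since $B^{n-1}(t)$ has a density.

By (W2), $\tilde B^n(\tau_n)$ has the conditional density \eqref{eq:trans} with mean $0$ and variance $\tau_n$ in place of $a_n$ and $t_n$. By (W1), if we also condition on $\tilde B^n(\tau_n)$, then $\tilde B^n$ is a Dyson bridge, and hence so is $B^n$. On endpoints, $\mathcal T_n$ acts by $x\mapsto\mu_nt+(1+c_nt)x$. This turns the transition density into \eqref{eq:trans} with $a_n=\mu_nt$ and $t_n=(1+c_nt)^2\tau_n=t(1+c_nt)$. Lemma~\ref{lem:density}(i) completes the induction.
\end{proof}

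\appendix
\section{Determinantal correlations}
The following form of the Eynard--Mehta theorem is due to~\cite{BR05} and~\cite[Lemma~3.4]{BFPS07}. We include the short argument because our functions are only measurable.

\begin{lem}\label{lem:EM}
Consider a probability density of the form \eqref{eq:EM} on ordered levels, with measurable $g_n,\phi_n,\psi_l$ and the convention $\phi_n(x^{n-1}_n,\cdot)=g_n$. For $u=(x,n)$ and $v=(x',n')$ put
\begin{align*}
\phi(u,v)&=\phi^{(n,n')}(x,x'),& \Phi_k(u)&=(g_k*\phi_{k+1}*\dots*\phi_n)(x)\,\one_{[k\le n]},\\
\Gamma_{kl}&=\int\dx x\,\Phi_k(x,N)\psi_l(x),& \Psi_l(u)&=(\phi_{n+1}*\dots*\phi_N*\psi_l)(x).
\end{align*}
Assume that all these multiple integrals converge absolutely, for almost all $u,v$. Then $\Gamma$ is invertible and the process is determinantal with kernel
\begin{equation*}
K(u,v)=-\phi(u,v)+\sum_{k,l=1}^N\Psi_l(u)(\Gamma^{-1})_{lk}\Phi_k(v).
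\end{equation*}
\end{lem}

\begin{proof}
Let $f$ be a bounded function on $\R\times\{1,\dots,N\}$. Integrating out the levels $1,\dots,N$ in turn with Andr\'eief's identity gives $\mathbb E\prod_u(1+f(u))=\const\cdot\det\Gamma(f)$. Here $\Gamma(f)$ is obtained from $\Gamma$ by inserting the factor $1+f$ in each integration. Taking $f=0$ shows that the constant is $1/\det\Gamma$. Expanding the factors $1+f$ gives the finite sum
\begin{equation*}
\Gamma(f)=\Gamma+\sum_{j\ge0}\Phi f(\phi f)^j\Psi .
\end{equation*}
Consequently, the correlation function at distinct points $u_1,\dots,u_r$ is the coefficient of $f(u_1)\cdots f(u_r)$ in $\det(\Gamma^{-1}\Gamma(f))$, when the integrals against $f$ are replaced by sums over these points. Then $f$ is a diagonal matrix and $\phi f$ is nilpotent, so
\begin{equation*}
\det\bigl(I+\Gamma^{-1}\Phi f(I-\phi f)^{-1}\Psi\bigr)=\det\bigl(I-\phi f+\Psi\Gamma^{-1}\Phi f\bigr)=\det(I+Kf).
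\end{equation*}
The coefficient in question is $\det[K(u_i,u_j)]_{1\le i,j\le r}$.
\end{proof}

\end{document}
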